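\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{{\textup{loc}}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Convex obstacles in the Bernoulli case]{Singularities of constraint maps:\\ convex obstacles in the Bernoulli case}
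\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider minimizers of the Alt--Caffarelli energy
$$
\int_\Omega (|Du|^2+q^2\chi_{u^{-1}(M)})\,dx,\qquad q>0,
$$
among maps with values in $\overline M$, where $M\subset\R^m$ is the complement of a convex body of class $C^3$. Figalli, Guerra, Kim and Shahgholian proved that, if the body is uniformly convex, these maps are Lipschitz in a uniform neighborhood of the non-coincidence set $u^{-1}(M)$. They left open which geometric conditions are needed for this.

Our first result removes every lower bound on the curvature. The same estimate holds, in all dimensions, as soon as the boundary of the body contains no flat two-dimensional disc of a certain fixed radius. This covers all strictly convex bodies, all bodies whose faces are points or segments, and bodies with small flat sides.

Our second result shows that convexity alone is not enough. For every $m\ge4$ we construct a smooth convex body in $\R^m$ and, on a domain of high dimension, a minimizer with a discontinuity on its free boundary.
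\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain, and let $K\subset\R^m$, $m\ge2$, be a convex body, that is, a compact convex set with non-empty interior. We call $K$ the \emph{obstacle} and put $M:=\R^m\setminus K$. Given $q\ge0$, a map $u\in W^{1,2}(\Omega;\overline M)$ is a \emph{minimizing constraint map} for
\begin{equation}\label{eq:energy}
\cE_q[v]:=\int_\Omega(|Dv|^2+q^2\chi_{v^{-1}(M)})\,dx
\end{equation}
if $\cE_q[u]\le\cE_q[v]$ whenever $v\in W^{1,2}(\Omega;\overline M)$ and $v-u\in W^{1,2}_0(\Omega;\R^m)$.

Two sets are attached to such a map. One is the \emph{free boundary} $\Omega\cap\partial u^{-1}(M)$, along which $u$ detaches from the obstacle. The other is the \emph{singular set} $\Sigma(u)$ of points where $u$ is discontinuous; as for harmonic maps, topology may force it to be non-empty. Scalar free boundary theory can be applied near points where $u$ is continuous, so one would like to know that the two sets are disjoint.

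The question of this paper is the following: \emph{Which convex obstacles keep the singularities away from the free boundary when $q>0$?} We show that curvature is not the issue. Only large flat pieces of $\partial K$, of dimension at least two, can let the two sets meet. We also show that they do meet for some smooth convex obstacles.

\subsection{A brief overview of the literature}

For $q=0$, partial regularity of minimizing constraint maps goes back to Duzaar \cite{D}, Duzaar--Fuchs \cite{DF} and Luckhaus \cite{L}, in parallel with the theory of Schoen--Uhlenbeck \cite{SU} for harmonic maps. The free boundary was studied near points of continuity in \cite{FKS}, and Liu \cite{Liu} recently found the sharp smoothness of the obstacle for $C^{1,1}$ regularity near such points. An $\e$-regularity theorem for energies of Alt--Phillips type is proved in \cite{Z}.

The case $q>0$ is a vectorial version of the one-phase problem of Alt and Caffarelli \cite{AC}. It was introduced by Figalli, Guerra, Kim and Shahgholian in \cite{FGKS1}, which is the starting point of the present work. They prove an $\e$-regularity theorem for general obstacles of class $C^3$. In \cite[Theorem 1.5]{FGKS1} they show that, for \emph{uniformly convex} obstacles, minimizers are Lipschitz in a uniform neighborhood of $u^{-1}(M)$. They point out in \cite[Remark 1.7]{FGKS1} that the minimal geometric hypothesis is unknown, and that even the convex case is unclear.

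The same authors treated $q=0$ in \cite{FGKS2}. There, uniformly convex obstacles again separate the singularities from the free boundary \cite[Theorem 1.1]{FGKS2}. On the other hand, if $n=m\ge3$ and $\partial K$ contains an open piece of a hyperplane, however small, then suitable boundary data produce a singularity on the free boundary \cite[Theorem 1.4]{FGKS2}. To our knowledge, for $q>0$ neither a separation theorem for compact obstacles that are not uniformly convex nor a convex counterexample was available.

\subsection{Main results}

For $\kappa\ge1$, let $\cK(\kappa)$ be the class of convex bodies $K\subset\R^m$ of class $C^3$ such that $\diam K\le\kappa$ and the second fundamental form of $\partial K$ and its covariant derivative are bounded by $\kappa$. Every convex body of class $C^3$ belongs to some $\cK(\kappa)$. By a \emph{flat disc} we mean a closed round disc in a two-dimensional affine plane.

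\begin{thm}\label{thm:main}
There is $\theta=\theta(n,m,\kappa)>0$ with the following property. Let $K\in\cK(\kappa)$, and assume that
\begin{equation}\label{eq:hyp}
\partial K\text{ contains no flat disc of radius }\theta.
\end{equation}
Let $u\in W^{1,2}(\Omega;\overline M)$ be a minimizing constraint map for $\cE_q$, $q>0$, with $\int_\Omega|Du|^2\,dx\le\Lambda$. Then for every $\eta>0$ there are $\delta\in(0,\eta)$ and $c>1$, depending only on $n$, $q$, $\eta$, $\Lambda$ and $K$, such that
\begin{equation}\label{eq:main}
\|Du\|_{L^\infty(B_\delta(u^{-1}(M))\cap\Omega_\eta)}\le c.
\end{equation}
In particular, $\Sigma(u)$ does not meet the closure of $u^{-1}(M)$.
\end{thm}

The radius $\theta$ does not depend on $q$ or on $\Lambda$. If $\partial K$ contains no flat disc at all, its value is irrelevant, and we obtain the following.

\begin{cor}\label{cor:main}
Let $K$ be a convex body of class $C^3$ whose faces have dimension at most one. Then \eqref{eq:main} holds for every $n\ge1$ and $q>0$. This applies to every strictly convex body of class $C^3$, to every real-analytic convex body, and to every convex body of class $C^3$ in the plane.
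\end{cor}

\begin{rem}
Theorem \ref{thm:main} also allows flat sides of full dimension. Let $K_0$ be a smooth strictly convex body of revolution that is flat to infinite order at its poles, and let $D$ be the unit $(m-1)$-dimensional ball orthogonal to the axis. The bodies $K_0+tD$, $0<t<1$, all lie in one class $\cK(\kappa)$. Their faces are points, except for two copies of $tD$, so \eqref{eq:hyp} holds for $t<\theta$. In view of \cite[Theorem 1.4]{FGKS2}, the cases $q>0$ and $q=0$ thus behave differently for these obstacles.
\end{rem}

It is natural to expect that \eqref{eq:hyp} is an artifact of the proof, and that \eqref{eq:main} holds for every smooth convex obstacle. This is false.

\begin{thm}\label{thm:example}
For every $m\ge4$ there is a convex body $K\subset\R^m$ of class $C^\infty$ with the following property. For every $n\ge2\cdot10^5$ and every $q>0$ there is a map $u\in W^{1,2}_\loc(\R^n;\overline M)$, which is a minimizing constraint map for $\cE_q$ in every bounded domain, such that
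$$
0\in\Sigma(u)\cap\partial u^{-1}(M).
$$
Moreover, $u^{-1}(M)$ is an open cone, and $|Du|$ is unbounded in $B_1\cap u^{-1}(M)$.
\end{thm}

\begin{rem}
Two points are not settled here. First, we have not tried to optimize the bound on $n$, and we do not know whether \eqref{eq:main} holds for all smooth convex obstacles in low dimensions such as $n=3$. Second, for $m=4$ the obstacle in Theorem \ref{thm:example} has two faces of dimension three, while faces of dimension at most one are always harmless. We do not know whether large faces of dimension exactly two can produce a counterexample. This is the only case left when $m=3$.
\end{rem}

\subsection{Idea of the proofs}

\subsubsection{Theorem \ref{thm:main}}
We keep the overall plan of \cite{FGKS1}. Let $\rho$ be the distance to $K$. Since $q>0$, the function $\rho\circ u$ grows at least linearly from the free boundary, so it is enough to show that it decays faster than linearly at singular points. In \cite{FGKS1} this is deduced from the vanishing density of $u^{-1}(M)$, which in turn comes from a lower bound for the Hessian of $\rho$ in tangential directions.

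We use neither of these facts. We write $\rho\circ u$ as the supremum of the heights $w_e$ of $u$ above the supporting hyperplanes of $K$. Each $w_e$ is subharmonic, and under blowup its positivity set falls inside the preimage of a \emph{single face} of $K$ under a tangent map. A unique continuation argument shows that the preimage of a segment is a null set, and by compactness the preimage of a thin face is small. Hence the functions $w_e$ decay quadratically, uniformly in $e$, and so does their supremum.

\subsubsection{Theorem \ref{thm:example}}
Let $\phi$ be a $0$-homogeneous minimizing map with values in $\partial K$. Let $w$ be a $1$-homogeneous minimizer of the scalar Alt--Caffarelli energy, and suppose that $\phi$ maps $\{w>0\}$ into one face of $K$, with outer normal $e$. Then convexity implies that $\phi+we$ minimizes $\cE_q$. The difficulty is to find a tangent map that sends such a large set into one face.

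We work in $\R^3\times\R^l$ with an equivariant map and a thin obstacle with two flat sides. On the preimage of one side, $\phi$ is given by an elementary formula. We prescribe the turning angle of the rim as a function on the \emph{domain}, which makes the harmonic map equation linear, and we read off the obstacle from the solution. For large $l$, minimality follows from Hardy's inequality, as in the argument of J\"ager and Kaul \cite{JK} for the equator map. The ansatz was suggested by the shrinking solutions of the harmonic map flow in $\R^3$ found by Fan \cite{Fan}, combined with Perelman's device \cite[\S6]{P} of trading time for many space variables. No parabolic theory is used in the proof.

\subsection{Organization of the paper}

Section \ref{sec:prelim} recalls the results we need from \cite{FGKS1} and contains two auxiliary lemmas. In Section \ref{sec:faces} we estimate preimages of faces. Section \ref{sec:decay} gives the decay of $\rho\circ u$ at singular points, and Theorem \ref{thm:main} is proved in Section \ref{sec:reg}. The rest of the paper is independent of Sections \ref{sec:faces}--\ref{sec:reg}. We construct the tangent map in Section \ref{sec:map}, treat the scalar minimizer in Section \ref{sec:cone}, and prove Theorem \ref{thm:example} in Section \ref{sec:example}.

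\subsection{Notation}\leavevmode\medskip

\begin{tabular}{ll}
$\Omega_\eta$ & $\{x\in\Omega:\dist(x,\partial\Omega)>\eta\}$\\[2pt]
$B_\delta(S)$ & the open $\delta$-neighborhood of a set $S$\\[2pt]
$\omega_n$ & the volume of the unit ball of $\R^n$\\[2pt]
$E(u,x_0,r)$ & $r^{2-n}\int_{B_r(x_0)}|Du|^2\,dx$\\[2pt]
$u_{x_0,r}$ & the rescaled map $x\mapsto u(x_0+rx)$\\[2pt]
$\rho$, $\nu$ & the signed distance to $\partial K$, positive in $M$, and its gradient\\[2pt]
$\Pi$ & the nearest point projection onto $\partial K$\\[2pt]
$A_p(\xi,\zeta)$ & $-\Hess\rho_p(\xi,\zeta)\,\nu_p$, for $p\in\partial K$ and $\xi,\zeta\in\R^m$\\[2pt]
$h(e)$ & $\max_{p\in K}p\cdot e$, for $e\in\Ss^{m-1}$\\[2pt]
$F_e$ & the face $\{p\in K:p\cdot e=h(e)\}$
\end{tabular}

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem setting}

Let $K$ be a convex body of class $C^2$ with principal curvatures at most $\kappa$. By Blaschke's rolling theorem \cite[\S3.2]{Sch}, $K$ contains the ball of radius $1/\kappa$ centered at $p-\nu_p/\kappa$, for every $p\in\partial K$. Hence
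\begin{equation}\label{eq:ball}
2\nu_p\cdot(p'-p)\ge-\kappa|p'-p|^2\qquad\text{for all }p\in\partial K,\ p'\in\overline M.
\end{equation}
At points of $\overline M$, the matrix $\nabla\Pi$ annihilates $\nu$ and has norm at most one. Therefore
\begin{equation}\label{eq:split}
|D(\Pi\circ v)|^2+|D(\rho\circ v)|^2\le|Dv|^2\qquad\text{a.e., for all }v\in W^{1,2}(\Omega;\overline M).
\end{equation}
Convexity also gives
\begin{equation}\label{eq:sup}
\rho(p)=\max_{e\in\Ss^{m-1}}(p\cdot e-h(e))_+\qquad\text{for all }p\in\overline M.
\end{equation}

If $K\in\cK(\kappa)$, then the derivatives of $\rho$ of orders one to three are bounded by $C(m,\kappa)$ in $\{\rho>-1/(2\kappa)\}$. Consequently, every sequence in $\cK(\kappa)$ has, after translations, a subsequence converging to a convex body of class $C^{2,1}$. The signed distance functions converge in $C^2$ near the boundary of the limit.

\subsection{Known results for constraint maps}

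We collect the results of \cite{FGKS1} that we use, with the numbering of the arXiv version. None of them requires uniform convexity.

\begin{thm}[\cite{FGKS1}]\label{thm:known}
Let $K\in\cK(\kappa)$, and let $u\in W^{1,2}(\Omega;\overline M)$ be a minimizing constraint map for $\cE_q$, $q\ge0$.
\begin{enumerate}[(i)]
\item \textup{(Lemma 2.2)} If $0<r<s<\dist(x_0,\partial\Omega)$, then $E(u,x_0,r)\le E(u,x_0,s)+\omega_nq^2s^2$.
\item \textup{(Theorem 1.1, Corollary 5.5)} There are $\bar\e,\bar r,\bar c>0$, depending only on $n,m,q,\kappa$, such that if $r<\bar r$, $B_{4r}(x_0)\Subset\Omega$ and $E(u,x_0,4r)\le\bar\e^2$, then $|Du|\le\bar c/r$ in $B_r(x_0)$. Moreover, $x_0\in\Sigma(u)$ if and only if $\lim_{r\to0}E(u,x_0,r)>0$.
\item \textup{(Lemma 2.3)} A sequence of minimizing constraint maps for $\cE_q$ that is bounded in $W^{1,2}(\Omega)$ has a subsequence converging strongly in $W^{1,2}_\loc(\Omega)$. The limit is minimizing in every subdomain $\Omega'\Subset\Omega$.
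\item \textup{(Corollary 3.4, Theorem 6.1, Corollary 6.2)} The function $\rho\circ u$ is subharmonic and continuous. In particular, $u$ is locally bounded. It is harmonic in the open set $u^{-1}(M)=\{\rho\circ u>0\}$.
\item \textup{(Corollaries 2.5, 5.6, 6.3)} If $x_0\in\Sigma(u)$ and $r_j\to0$, then a subsequence of $u_{x_0,r_j}$ converges strongly in $W^{1,2}_\loc(\R^n)$ to a singular tangent map, as defined below.
\item \textup{(Proposition 8.1)} If $q>0$, there is $\e_0=\e_0(n,m,q,\kappa)>0$ such that
$$
\sup_{B_{2r}(x_0)}\rho\circ u\ge\e_0r\qquad\text{whenever }x_0\in\overline{u^{-1}(M)},\ B_{2r}(x_0)\subset\Omega,\ r<1.
$$
\end{enumerate}
\end{thm}

\begin{defn}
A \emph{singular tangent map} for $K$ is a non-constant, $0$-homogeneous map $\phi\in W^{1,2}_\loc(\R^n;\partial K)$ that is a minimizing constraint map for $\cE_0$ in every ball.
\end{defn}

Such maps exist only if $n\ge3$. They are minimizing harmonic maps into $\partial K$. Thus, outside the closed set $\Sigma(\phi)$, they are of class $C^2$ and solve
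\begin{equation}\label{eq:HM}
\Delta\phi=A_\phi(D\phi,D\phi).
\end{equation}
We also recall that, for any $v\in W^{1,2}_\loc$, one has $E(v,x,r)\to0$ as $r\to0$ for $\cH^{n-2}$-a.e.\ $x$; see \cite{Simon}. In particular, $\cH^{n-2}(\Sigma(\phi))=0$.

\subsection{Some basic lemmas}

The next two lemmas are well known for harmonic maps into a fixed target \cite{SU,L,HKL}. We give the proofs because we need constants that are uniform in $\cK(\kappa)$.

\begin{lem}\label{lem:osc}
Let $n\ge2$. Given $\Lambda,\e>0$, there is $\delta_0=\delta_0(n,m,\kappa,\Lambda,\e)>0$ with the following property. Let $K\in\cK(\kappa)$, let $u$ be a minimizing constraint map for $\cE_q$ in $B_r(x_0)$, and suppose that
$$
E(u,x_0,r)\le\Lambda,\qquad qr\le\delta_0,\qquad r^{-n}\int_{B_r(x_0)}|u-a|^2\,dx\le\delta_0^2
$$
for some $a\in\R^m$. Then $E(u,x_0,r/2)\le\e^2$.
\end{lem}

\begin{proof}
By scaling, let $B_r(x_0)=B_1$. Replacing $a$ by a nearest point of $\overline M$ at most doubles $|u-a|$, so we may assume that $a\in\overline M$. Choose $s\in(\frac12,1)$ with $\int_{\partial B_s}|Du|^2\le C\Lambda$ and $\int_{\partial B_s}|u-a|^2\le C\delta_0^2$. For $\lambda\in(0,\frac12)$, the lemma of Luckhaus (\cite[Lemma 1]{L}, \cite[\S2.6]{Simon}) provides $v\in W^{1,2}(B_s;\R^m)$, equal to $u$ on $\partial B_s$ and to $a$ in $B_{(1-\lambda)s}$, such that
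$$
\int_{B_s}|Dv|^2\,dx\le C(\lambda\Lambda+\lambda^{-1}\delta_0^2),\qquad
\dist(v,\overline M)^2\le C(\lambda^{1-n}\Lambda^{1/2}\delta_0+\lambda^{-n}\delta_0^2).
$$
If $\delta_0$ is small in terms of $\lambda$, $\Lambda$ and $\kappa$, then $\dist(v,\overline M)<1/(2\kappa)$. We can then compose $v$ with the nearest point projection onto $\overline M$, which at most doubles $|Dv|$. Minimality gives
$$
\int_{B_{1/2}}|Du|^2\,dx\le C(\lambda\Lambda+\lambda^{-1}\delta_0^2)+\omega_n\delta_0^2,
$$
and we conclude by choosing first $\lambda$ and then $\delta_0$.
\end{proof}

\begin{lem}\label{lem:bound}
Let $n,m\ge3$ and $K\in\cK(\kappa)$. Every singular tangent map $\phi$ for $K$ satisfies $E(\phi,x,r)\le C(n,m,\kappa)$ for all $x\in\R^n$ and $r>0$.
\end{lem}

\begin{proof}
Put $\Theta:=E(\phi,0,1)=\frac1{n-2}\int_{\partial B_1}|D\phi|^2$. By monotonicity and homogeneity, $E(\phi,x,r)\le\lim_{s\to\infty}E(\phi,x,s)=\Theta$, so it suffices to bound $\Theta$.

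We may assume that $B_{1/\kappa}\subset K\subset \overline B_\kappa$. Let $g$ be the harmonic extension of $\phi|_{\partial B_1}$. Expanding in spherical harmonics,
$$
\int_{B_1}|Dg|^2\,dx\le\|\phi\|_{L^2(\partial B_1)}\|D\phi\|_{L^2(\partial B_1)}\le C\Theta^{1/2}.
$$
We now use the projection argument of \cite{HKL}. For $a\in B_{1/(2\kappa)}$, let $P_a\colon\R^m\setminus\{a\}\to\partial K$ be the radial projection from $a$, so that $|\nabla P_a(p)|\le C/|p-a|$. Since $m\ge3$, the integral of $|p-a|^{-2}$ over $a\in B_{1/(2\kappa)}$ is bounded uniformly in $p$. By Fubini's theorem there is $a$ such that $P_a\circ g\in W^{1,2}(B_1;\partial K)$ has trace $\phi$ and energy at most $C\int_{B_1}|Dg|^2$. Minimality gives $\Theta\le C\Theta^{1/2}$.
\end{proof}

\section{Preimages of faces under tangent maps}\label{sec:faces}

The goal of this section is to show that a singular tangent map sends only a small part of the domain into a thin face.

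\begin{prop}\label{prop:faces}
There is $\theta=\theta(n,m,\kappa)>0$ such that the following holds. Let $K\in\cK(\kappa)$, let $\phi$ be a singular tangent map for $K$, and let $F\subset\partial K$ be a compact convex set that contains no flat disc of radius $\theta$. Then
$$
|B_1\cap\phi^{-1}(F)|<2^{-n-2}|B_1|.
$$
\end{prop}

We start with the case of a segment. The local part of the next proof is a version, for sets of positive measure and targets of low regularity, of Sampson's unique continuation theorem for harmonic maps \cite{Sa}.

\begin{lem}\label{lem:ucp}
Let $n\ge3$, let $K$ be a convex body of class $C^{2,1}$, and let $\Sigma\subset\R^n$ be closed with $\cH^{n-2}(\Sigma)=0$. Let $\phi\in W^{1,2}_\loc(\R^n;\partial K)$ be non-constant and $0$-homogeneous, and suppose that $\phi$ is a $C^2$ solution of \eqref{eq:HM} in $U:=\R^n\setminus\Sigma$. If $F\subset\partial K$ is a segment or a point, then $|\phi^{-1}(F)|=0$.
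\end{lem}

\begin{proof}
Assume that $|\phi^{-1}(F)|>0$. Since $A_p$ is Lipschitz in $p$, the geodesic equation $\gamma''=A_\gamma(\gamma',\gamma')$ has unique solutions. Hence $F$ is an arc, possibly degenerate, of a complete unit speed geodesic $\gamma\colon\R\to\partial K$. Let $\kappa$ bound the principal curvatures, so that $|\gamma''|\le\kappa$, and put $d:=1/(8\kappa)$.

\medskip
\textbf{Step 1} (local continuation)\textbf{.}
Let $t_0\in\R$ and $I:=[t_0-4d,t_0+4d]$. Let $B\subset U$ be a ball with $\phi(B)\subset B_d(\gamma(t_0))$, and suppose that $|B\cap\phi^{-1}(\gamma(I))|>0$. We claim that $\phi=\gamma\circ f$ in $B$, for a harmonic function $f\colon B\to I$.

Put $\xi:=\gamma'(t_0)$. Since $\gamma'\cdot\xi\ge\frac12$ on $I$, the relation $\gamma(f)\cdot\xi=\phi\cdot\xi$ defines a unique $f\in C^2(B;I)$. The map $Y:=\phi-\gamma\circ f$ satisfies $Y\cdot\xi=0$, and it vanishes wherever $\phi\in\gamma(I)$. By the equations for $\phi$ and $\gamma$,
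$$
\Delta Y+\gamma'(f)\Delta f=A_\phi(D\phi,D\phi)-A_{\gamma\circ f}\big(D(\gamma\circ f),D(\gamma\circ f)\big).
$$
On compact subsets of $B$, the right-hand side is bounded by $C(|Y|+|DY|)$. Taking the scalar product with $\xi$ bounds $\Delta f$ by the same quantity. Therefore, locally in $B$,
\begin{equation}\label{eq:Y}
|\Delta f|+|\Delta Y|\le C(|Y|+|DY|).
\end{equation}
Let $x_1\in B$ be a density point of $\{Y=0\}$. As in \cite{dFG}, the inequalities of H\"older, Sobolev and Caccioppoli give, as $r\to0$,
$$
\int_{B_r(x_1)}|Y|^2\,dx\le C\,\frac{|B_r(x_1)\cap\{Y\ne0\}|^{2/n}}{r^2}\int_{B_{2r}(x_1)}|Y|^2\,dx=o(1)\int_{B_{2r}(x_1)}|Y|^2\,dx.
$$
Thus $Y$ vanishes to infinite order at $x_1$. Aronszajn's theorem \cite{Ar}, which applies to systems of the form \eqref{eq:Y}, yields $Y=0$ in $B$. Then $\Delta f=0$ by \eqref{eq:Y}, and the claim follows.

\medskip
\textbf{Step 2} (global continuation)\textbf{.}
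Step 1 applies to a small ball centered at a density point of $U\cap\phi^{-1}(F)$. It gives a harmonic germ $f$ with $\phi=\gamma\circ f$.

Suppose that such a germ is given at a point $x'$ of a ball $B\subset U$ on which $\phi$ oscillates by less than $d$. By Step 1 with $t_0=f(x')$, and since $\gamma$ is injective on $I$, the germ extends to a harmonic function in $B$ that still satisfies $\phi=\gamma\circ f$. Hence $f$ can be continued analytically along every path in $U$.

The set $U$ is connected and simply connected. Indeed, since $\cH^{n-2}(\Sigma)=0$, the cone over a given polygonal path or loop in $U$ misses $\Sigma$ for almost every choice of the vertex. By the monodromy theorem, there is a single-valued harmonic function $f\colon U\to\R$ with $\phi=\gamma\circ f$.

\medskip
\textbf{Step 3} (conclusion)\textbf{.}
We have $|Df|=|D\phi|\in L^2_\loc(\R^n)$ and $x\cdot Df=0$. Let $\zeta\in C^\infty_c(\R^n)$ be radial and nonnegative. The set $\Sigma$ has zero capacity and $\arctan f$ is bounded. So we may test $\Delta f=0$ with $\zeta\arctan f$, after cutting off near $\Sigma$ and passing to the limit. This gives
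$$
\int\zeta\,\frac{|Df|^2}{1+f^2}\,dx=-\int(\arctan f)\,Df\cdot D\zeta\,dx=0.
$$
Thus $f$, and with it $\phi$, is constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:faces}]
We may assume that $n\ge3$. If $m=2$, then $F$ is a segment or a point, and Lemma \ref{lem:ucp} applies directly. Let $m\ge3$, and suppose that the statement fails. Then there are $K_j\in\cK(\kappa)$, singular tangent maps $\phi_j$ for $K_j$, and compact convex sets $F_j\subset\partial K_j$ containing no flat disc of radius $1/j$, such that
\begin{equation}\label{eq:big}
|B_1\cap\phi_j^{-1}(F_j)|\ge2^{-n-2}|B_1|.
\end{equation}
After translating and passing to a subsequence, $K_j$ converges to a convex body $K$ of class $C^{2,1}$, and $F_j$ converges in the Hausdorff distance to a convex set $F\subset\partial K$. If $F$ contained a non-degenerate triangle, the sets $F_j$ would contain flat discs of a fixed radius. So $F$ is a segment or a point.

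By Lemma \ref{lem:bound}, we may also assume that $\phi_j\to\phi$ weakly in $W^{1,2}_\loc$, strongly in $L^2_\loc$, and a.e. The limit is $0$-homogeneous and takes values in $\partial K$. Let $U$ be the open set of points having a neighborhood in which the maps $\phi_j$, for large $j$, are uniformly Lipschitz.

We claim that $x\in U$ whenever $E(\phi,x,r)\to0$ as $r\to0$. Let $\delta_0$ be given by Lemma \ref{lem:osc}, for the bound of Lemma \ref{lem:bound} and for $\e=\bar\e$. By the Poincar\'e inequality, there are a small $r$ and $a\in\R^m$ with $r^{-n}\int_{B_r(x)}|\phi-a|^2<\delta_0^2$. The same holds for $\phi_j$ if $j$ is large. Thus $E(\phi_j,x,r/2)\le\bar\e^2$, and the claim follows from Theorem \ref{thm:known}(ii).

The claim shows that $\cH^{n-2}(\R^n\setminus U)=0$. It also shows that $\phi$ is not constant, because each $\phi_j$ is discontinuous at the origin and so $0\notin U$. By \eqref{eq:HM} and elliptic estimates, $\phi_j\to\phi$ in $C^1_\loc(U)$, and $\phi$ is a $C^2$ solution of \eqref{eq:HM} for $K$ in $U$. Lemma \ref{lem:ucp} now gives $|\phi^{-1}(F)|=0$.

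However, almost every point that lies in infinitely many of the sets $\phi_j^{-1}(F_j)$ lies in $\phi^{-1}(F)$. By \eqref{eq:big} and Fatou's lemma, $|B_1\cap\phi^{-1}(F)|\ge2^{-n-2}|B_1|$, a contradiction.
\end{proof}

\section{Decay of the distance part near singularities}\label{sec:decay}

In this section and the next, $\theta$ is the constant of Proposition \ref{prop:faces}, and $K\in\cK(\kappa)$ satisfies \eqref{eq:hyp}.

\begin{prop}\label{prop:decay}
Let $u$ be a minimizing constraint map for $\cE_q$, $q\ge0$, and let $x_0\in\Sigma(u)$. Then
$$
\sup_{B_r(x_0)}\rho\circ u=O(r^2)\qquad\text{as }r\to0.
$$
\end{prop}

For $e\in\Ss^{m-1}$, we denote the height of $u$ above the supporting hyperplane with normal $e$ by
$$
w_e:=(u\cdot e-h(e))_+.
$$

\begin{lem}\label{lem:sub}
Each function $w_e$ is weakly subharmonic in $\Omega$.
\end{lem}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(\Omega)$ and $t>0$, and put $v:=u+((w_e-t\zeta)_+-w_e)e$. Where $w_e=0$ we have $v=u$. Where $w_e>0$ we have $u\in M$ and $v\cdot e\ge h(e)$, so that $v\in\overline M$. Hence $v$ is admissible and $v^{-1}(M)\subset u^{-1}(M)$. By minimality,
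$$
0\le\int_\Omega\big(|D(w_e-t\zeta)_+|^2-|Dw_e|^2\big)\,dx\le-2t\int_\Omega Dw_e\cdot D\zeta\,dx+t^2\int_\Omega|D\zeta|^2\,dx.
$$
Now divide by $t$ and let $t\to0$.
\end{proof}

\begin{lem}\label{lem:dense}
If $x_0\in\Sigma(u)$, there is $r_0>0$ such that
$$
|B_r(x_0)\cap\{w_e>0\}|\le2^{-n-2}|B_r|\qquad\text{for all }r\in(0,r_0]\text{ and all }e\in\Ss^{m-1}.
$$
\end{lem}

\begin{proof}
Otherwise there are $r_j\to0$ and $e_j\to e$ such that the sets
$$
S_j:=B_1\cap\{u_{x_0,r_j}\cdot e_j>h(e_j)\}
$$
have measure greater than $2^{-n-2}|B_1|$. By Theorem \ref{thm:known}(v), we may assume that $u_{x_0,r_j}$ converges a.e.\ to a singular tangent map $\phi$. At almost every point belonging to infinitely many $S_j$ we have $\phi\cdot e\ge h(e)$. Since $\phi$ takes values in $K$, this means that $\phi\in F_e$ there. Hence $|B_1\cap\phi^{-1}(F_e)|\ge2^{-n-2}|B_1|$, which contradicts \eqref{eq:hyp} and Proposition \ref{prop:faces}.
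\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Let $r\le r_0$ and $e\in\Ss^{m-1}$. By the two lemmas and the inequality $w_e\le\rho\circ u$, for a.e.\ $x\in B_{r/2}(x_0)$ we have
$$
w_e(x)\le\fint_{B_{r/2}(x)}w_e\le2^n\,\frac{|B_r(x_0)\cap\{w_e>0\}|}{|B_r|}\sup_{B_r(x_0)}\rho\circ u\le\frac14\sup_{B_r(x_0)}\rho\circ u.
$$
We take the supremum over a countable dense set of directions $e$. By \eqref{eq:sup},
$$
\sup_{B_{r/2}(x_0)}\rho\circ u\le\frac14\sup_{B_r(x_0)}\rho\circ u,
$$
and the assertion follows by iteration.
\end{proof}

\section{Regularity near the non-coincidence set}\label{sec:reg}

When $q>0$, Proposition \ref{prop:decay} and Theorem \ref{thm:known}(vi) already show that $\Sigma(u)$ is disjoint from $\overline{u^{-1}(M)}$. We make this uniform by compactness, following \cite[Lemma 9.2]{FGKS1}. Since only the gradient is assumed to be bounded in $L^2$, we must also consider sequences whose averages diverge.

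\begin{lem}\label{lem:reg}
Given $q,R,\Lambda,\e>0$, there is $r_1\in(0,R)$, depending only on these numbers and on $n$ and $K$, with the following property. If $u$ is a minimizing constraint map for $\cE_q$ in $B_R$ with $\int_{B_R}|Du|^2\,dx\le\Lambda$ and $0\in\overline{u^{-1}(M)}$, then $E(u,0,r)\le\e^2$ for all $r\le r_1$.
\end{lem}

\begin{proof}
For $n=1$ we have $E(u,0,r)\le r\Lambda$, so let $n\ge2$. If the lemma fails, there are maps $u_k$ as in the statement and radii $r_k\to0$ with $E(u_k,0,r_k)>\e^2$. By Theorem \ref{thm:known}(i), there are $s_0,\Lambda'>0$, independent of $k$, such that
\begin{equation}\label{eq:lower}
\tfrac12\e^2\le E(u_k,0,s)\le\Lambda'\qquad\text{for }r_k<s<s_0.
\end{equation}
Let $a_k$ be the average of $u_k$ over $B_R$. Passing to a subsequence, we are in one of two cases.

\medskip
\emph{Case 1: $a_k$ is bounded.}
By Theorem \ref{thm:known}(iii), we may assume that $u_k\to u$ strongly in $W^{1,2}_\loc(B_R)$, where $u$ is locally minimizing for $\cE_q$. By \eqref{eq:lower} and Theorem \ref{thm:known}(ii), $0\in\Sigma(u)$. For small $r$, nondegeneracy and subharmonicity give
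$$
\e_0r\le\sup_{B_{2r}}\rho\circ u_k\le2^n\fint_{B_{4r}}\rho\circ u_k\,dx.
$$
Letting $k\to\infty$, we get $\e_0r\le2^n\sup_{B_{4r}}\rho\circ u$ for all small $r$. This contradicts Proposition \ref{prop:decay}.

\medskip
\emph{Case 2: $|a_k|\to\infty$.}
We may assume that $u_k-a_k\to v$ weakly in $W^{1,2}(B_R)$, strongly in $L^2(B_R)$, and a.e. Put
$$
\chi_k:=\min\{1,|a_k|^{-1/2}(\rho\circ u_k-1)_+\}.
$$
Then $\chi_k\to1$ a.e., $|D\chi_k|\le|a_k|^{-1/2}|Du_k|$, and $\chi_k$ is supported in $u_k^{-1}(M)$, where $u_k$ is harmonic. Hence, for $\zeta\in C_c^\infty(B_R;\R^m)$, testing with $\chi_k\zeta$ gives
$$
\Big|\int_{B_R}\chi_k\,Du_k:D\zeta\,dx\Big|\le|a_k|^{-1/2}\Lambda\sup|\zeta|\to0.
$$
It follows that $v$ is harmonic. Let $\delta_0$ be given by Lemma \ref{lem:osc} for $\Lambda'$ and $\e/2$. Choose $s<s_0$ so small that $qs\le\delta_0$ and $s^{-n}\int_{B_s}|v-v(0)|^2<\delta_0^2$. For large $k$, Lemma \ref{lem:osc} with $a=a_k+v(0)$ yields $E(u_k,0,s/2)\le\e^2/4$. This contradicts \eqref{eq:lower}.
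\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r_1$ be given by Lemma \ref{lem:reg} for $R=\eta/2$ and $\e=\bar\e$, and put $\delta:=\frac14\min\{r_1,\bar r\}$. Let $x\in\Omega_\eta\cap B_\delta(u^{-1}(M))$, and choose $x_0\in u^{-1}(M)$ with $|x-x_0|<\delta$. Then $B_R(x_0)\Subset\Omega$, so $E(u,x_0,4\delta)\le\bar\e^2$. By Theorem \ref{thm:known}(ii), $|Du|\le\bar c/\delta$ in $B_\delta(x_0)$, which is a neighborhood of $x$.
\end{proof}

\section{A tangent map with a large face preimage}\label{sec:map}

We turn to Theorem \ref{thm:example}. Until further notice we fix
$$
l:=199997,\qquad n:=l+3=2\cdot10^5,
$$
and we write points of $\R^n$ as $X=(x,y)\in\R^3\times\R^l$. All that matters is that $l$ is odd and large. We set
$$
\omega:=\frac x{|x|},\qquad\sigma:=\frac{l|x|^2}{|y|^2}=e^{2\tau},\qquad\cC:=\{|y|^2<l|x|^2\}=\{\sigma>1\}.
$$

\begin{prop}\label{prop:map}
For every $m\ge4$ there are a convex body $K\subset\R^m$ of class $C^\infty$ and a singular tangent map $\phi$ for $K$, smooth in $\R^n\setminus\{0\}$, such that $\phi(\cC)\subset F_{e_m}$ and $\phi$ is not constant in $\cC$.
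\end{prop}

We regard $\R^3$ as a subspace of $\R^{m-1}$, and we look for a map of the form
\begin{equation}\label{eq:ansatz}
\phi=(f(\tau)\,\omega,\ g(\tau))\in\R^{m-1}\times\R.
\end{equation}
Dots denote derivatives in $\tau$. Computing the Laplacian in the variables $|x|$ and $|y|$, we find
\begin{equation}\label{eq:lap}
|x|^2\Delta\phi=\big((a\ddot f+b\dot f-2f)\,\omega,\ a\ddot g+b\dot g\big),\qquad a:=1+\frac\sigma l,\quad b:=1-\Big(1-\frac2l\Big)\sigma.
\end{equation}

\subsection{Solutions in the flat sides}

Where $\phi$ lies in a horizontal face, we need $Lf=0$, with $Lf:=a\ddot f+b\dot f-2f$. For $k\in\R$,
$$
L(e^{k\tau})=(k+2)(k-1)\,e^{k\tau}-\frac{k(l-2-k)}l\,e^{(k+2)\tau}.
$$
This gives the two solutions
\begin{equation}\label{eq:fpm}
f_+:=1+\frac1\sigma,\qquad f_-:=\sqrt\sigma\,Q(\sigma),\qquad Q(\sigma):=\sum_{j\ge0}c_j\sigma^j,
\end{equation}
where
$$
c_0=1,\qquad c_j=\frac{(2j-1)(l-2j-1)}{2j(2j+3)\,l}\,c_{j-1}.
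$$
Since $l$ is odd, $Q$ is a polynomial with nonnegative coefficients. The map $f_+\omega$ is smooth in $\{x\ne0\}$, and the map $f_-\omega=\sqrt l\,Q(\sigma)\,x/|y|$ is smooth in $\{y\ne0\}$.

\begin{lem}\label{lem:inner}
For $0<\sigma\le1$ we have $1+\sigma/6\le\dot f_-/f_-\le1+\sigma/3$.
\end{lem}

\begin{proof}
Note that $\dot f_-/f_-=1+2\sigma Q'/Q$. Since $9(2j-1)\le2j(2j+3)$, we have $c_j\le9^{-j}$. Hence $\sigma Q'/Q\le\sigma\sum_jj9^{-j}=\frac9{64}\sigma\le\sigma/6$. On the other hand, $c_1=\frac{l-3}{10l}\ge\frac1{11}$ and $\sigma Q'\ge Q-1$. Hence $\sigma Q'/Q\ge1-1/Q\ge\sigma/(11+\sigma)\ge\sigma/12$.
\end{proof}

\subsection{Crossing the rim}

Since $30\pi<100$, we can fix $\beta_0\in C^\infty(\R)$ with
$$
\beta_0=0\text{ on }(-\infty,-\tfrac1{30}],\qquad\beta_0=\pi\text{ on }[0,\infty),\qquad0<\beta_0'\le100\text{ on }(-\tfrac1{30},0).
$$
Given $\tau_1$ with $\sigma_1:=e^{2\tau_1}\in[\frac12,1]$, put
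$$
\beta(\tau):=\beta_0(\tau-\tau_1),\qquad\tau_0:=\tau_1-\tfrac1{30},\qquad\sigma_0:=e^{2\tau_0}\ge0.93\,\sigma_1.
$$
The function $\beta$ will be the angle of the tangent to the profile curve $(f,g)$, and $s$ will be its speed. Let $(f,s)$ be the solution on $\R$ of the linear system
\begin{equation}\label{eq:ode}
\dot f=s\cos\beta,\qquad a\dot s+bs=2f\cos\beta,
\end{equation}
which equals $(f_-,\dot f_-)/f_-(\tau_0)$ for $\tau\le\tau_0$.

\begin{lem}\label{lem:shoot}
On $[\tau_0,\tau_1]$ we have $0.95\le f\le1.06$ and $0.85\le s\le1.6$. Moreover, $\sigma_1\in(\frac12,1)$ can be chosen so that, for some $c>0$,
\begin{equation}\label{eq:outer}
(f,s)=c\,(1+1/\sigma,\ 2/\sigma)\qquad\text{for }\tau\ge\tau_1.
\end{equation}
\end{lem}

\begin{proof}
As long as $f>0$, the ratio $\mu:=s/f$ satisfies
$$
\dot\mu=\Big(\frac2a-\mu^2\Big)\cos\beta-\frac ba\,\mu,\qquad(\log f)^{\textstyle\cdot}=\mu\cos\beta.
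$$
On $[\tau_0,\tau_1]$ we have $1\le a\le1.01$ and $0<b\le1$. Thus $|\dot\mu|\le1.19+1.5<3$ whenever $0.9\le\mu\le1.5$. By Lemma \ref{lem:inner}, $1\le\mu(\tau_0)\le\frac43$, and $f(\tau_0)=1$. Since the interval has length $\frac1{30}$, a continuity argument gives
$$
|\mu-\mu(\tau_0)|\le0.1,\qquad|\log f|\le0.05\qquad\text{on }[\tau_0,\tau_1].
$$
The bounds on $f$ and $s=\mu f$ follow.

The quantity $\mu(\tau_1)-2/(1+\sigma_1)$ depends continuously on $\sigma_1$. By Lemma \ref{lem:inner}, it is at least $1+\frac{0.93}6-0.1-1>0$ when $\sigma_1=1$, and at most $1+\frac16+0.1-\frac43<0$ when $\sigma_1=\frac12$. So it vanishes for some $\sigma_1\in(\frac12,1)$. For $\tau\ge\tau_1$ we have $\beta=\pi$, and $(f_+,-\dot f_+)=(1+1/\sigma,2/\sigma)$ solves \eqref{eq:ode} with ratio $2/(1+\sigma)$. Hence \eqref{eq:outer} holds by uniqueness.
\end{proof}

\subsection{The obstacle and the minimality of the map}

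\begin{proof}[Proof of Proposition \ref{prop:map}]
Fix $\sigma_1$ as in Lemma \ref{lem:shoot}. Then $f>0$ and $s>0$ on $\R$. Define $g(\tau):=\int_{-\infty}^\tau s\sin\beta$, and let $\phi$ be given by \eqref{eq:ansatz}.

\medskip
\textbf{Step 1} (the obstacle)\textbf{.}
The smooth curve $(f,g)$ has velocity $s(\cos\beta,\sin\beta)$. It leaves the vertical axis along $\{g=0\}$, turns monotonically through the angle $\pi$, and heads back toward the axis along $\{g=g(\tau_1)\}$. Its part $\tau_0\le\tau\le\tau_1$ is the graph $f=R(g)$ of a positive concave function $R$. Therefore
$$
K:=\{(p,t)\in\R^{m-1}\times[0,g(\tau_1)]:|p|\le R(t)\}
$$
is a convex body of class $C^\infty$, and $\phi$ takes values in $\partial K$. The outer normal at $\phi$ is
$$
\nu_\phi=(\sin\beta\;\omega,\ -\cos\beta).
$$
The principal curvatures vanish on the two flat sides, and they equal $\dot\beta/s$ and $\sin\beta/f$ on the rim. By Lemma \ref{lem:shoot}, they are at most $120$.

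By \eqref{eq:fpm} and \eqref{eq:outer}, $\phi$ extends smoothly to $\R^n\setminus\{0\}$. Since $\sigma_1<1$, it maps $\cC$ into the top face $F_{e_m}$, and it is not constant there.

\medskip
\textbf{Step 2} (the equation)\textbf{.}
From \eqref{eq:ode} and $\dot g=s\sin\beta$ we compute
\begin{align*}
a\ddot f+b\dot f-2f&=-(as\dot\beta+2f\sin\beta)\sin\beta,\\
a\ddot g+b\dot g&=(as\dot\beta+2f\sin\beta)\cos\beta.
\end{align*}
By \eqref{eq:lap}, this means that
\begin{equation}\label{eq:H}
\Delta\phi=-H\nu_\phi\quad\text{in }\R^n\setminus\{0\},\qquad H:=\frac{as\dot\beta+2f\sin\beta}{|x|^2}\ge0.
\end{equation}
The function $H$ vanishes unless $\sigma_0\le\sigma\le\sigma_1$. In that region $|x|^2H\le170$ by Lemma \ref{lem:shoot}. Moreover $\sigma\ge0.46$ there, so that $|X|^2/|x|^2=1+l/\sigma\le2.2\,(l+1)$. Since $l+1\ge4\cdot44880$, we obtain
\begin{equation}\label{eq:Hbound}
120\,H\le\frac{44880\,(l+1)}{|X|^2}\le\frac{(l+1)^2}{4|X|^2}=\frac{(n-2)^2}{4|X|^2}.
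\end{equation}

\medskip
\textbf{Step 3} (minimality)\textbf{.}
Let $v\in W^{1,2}_\loc(\R^n;\overline M)$ be such that $\psi:=v-\phi$ has compact support. The origin has zero capacity, so \eqref{eq:H} can be tested with $\psi$. Using \eqref{eq:ball} with $\kappa=120$, then \eqref{eq:Hbound} and Hardy's inequality, we find
\begin{align*}
\int(|Dv|^2-|D\phi|^2)\,dX&=\int(|D\psi|^2+2H\nu_\phi\cdot\psi)\,dX\\
&\ge\int\Big(|D\psi|^2-\frac{(n-2)^2}{4|X|^2}|\psi|^2\Big)dX\ge0.\qedhere
\end{align*}
\end{proof}

\section{A scalar minimizer supported in the cone}\label{sec:cone}

Consider the $1$-homogeneous function and the constant
\begin{equation}\label{eq:w}
w:=\Big(|x|-\frac{|y|^2}{l|x|}\Big)_+=|x|\Big(1-\frac1\sigma\Big)_+,\qquad q_0:=2\sqrt{1+1/l}.
\end{equation}
The function $w$ is Lipschitz, and $\{w>0\}=\cC$. It belongs to the family of bi-orthogonally symmetric solutions of the one-phase problem studied by Hong \cite{Hong}. Its minimality was proved for $12\le n\le100$ by Firester, Tsiamis and Wang \cite[Theorem 1.4]{FTW}, who extended the barrier method of De Silva and Jerison \cite{DSJ}. Our dimension lies outside that range, so we give a direct proof. It works for every $l\ge323$.

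\begin{prop}\label{prop:cone}
Let $v\in W^{1,2}_\loc(\R^n)$ be nonnegative and equal to $w$ outside a ball $B$. Then $J[w]\le J[v]$, where
$$
J[v]:=\int_B(|Dv|^2+q_0^2\chi_{\{v>0\}})\,dX.
$$
\end{prop}

\begin{proof}
Since $J[\max\{v,w\}]+J[\min\{v,w\}]=J[v]+J[w]$, it suffices to treat the cases $v\ge w$ and $v\le w$.

\medskip
\textbf{Step 1} (identities in the cone)\textbf{.}
Let $\Gamma:=\partial\cC\setminus\{0\}$, and define the unit vector field
$$
N:=\frac1{\sqrt{l+1}}\Big(\sqrt l\,\omega,\ -\frac y{|y|}\Big).
$$
On $\Gamma$ it is the normal pointing into $\cC$. In $\cC$ we have $\Delta w=0$, $\omega\cdot D_xw=1+1/\sigma\ge1$, and
\begin{equation}\label{eq:deficit}
q_0^2-|Dw|^2=\Big(1-\frac1\sigma\Big)\Big(3+\frac1\sigma+\frac4l\Big)\le\frac{5w}{|x|}.
\end{equation}
On $\Gamma$ we have $Dw=q_0N$. Hence, for $\psi\in W^{1,2}(\R^n)$ with compact support,
\begin{equation}\label{eq:first}
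\int Dw\cdot D\psi\,dX=-q_0\int_\Gamma\psi\,d\cH^{n-1}.
\end{equation}
In $\cC$ we have $|X|^2\le(l+1)|x|^2$. So Hardy's inequality along rays, with $n-2=l+1$, gives
\begin{equation}\label{eq:hardy}
\int_\cC\frac{\psi^2}{|x|^2}\,dX\le\lambda^2\int_\cC|\partial_r\psi|^2\,dX,\qquad\lambda:=\frac2{\sqrt{l+1}}\le\frac19,
\end{equation}
where $\partial_r$ is the radial derivative in $\R^n$. The divergence theorem for the field $\psi^2(x/|x|^2,0)$ gives
\begin{equation}\label{eq:div}
\int_\cC\Big(\frac{2\psi\,\omega\cdot D_x\psi}{|x|}+\frac{\psi^2}{|x|^2}\Big)dX=-\sqrt{\frac l{l+1}}\int_\Gamma\frac{\psi^2}{|x|}\,d\cH^{n-1}.
\end{equation}
Combining \eqref{eq:hardy} and \eqref{eq:div},
\begin{equation}\label{eq:trace}
\int_\Gamma\frac{\psi^2}{|x|}\,d\cH^{n-1}\le3\lambda\int_\cC|D\psi|^2\,dX\le\frac13\int_\cC|D\psi|^2\,dX.
\end{equation}

\medskip
\textbf{Step 2} (the case $v\ge w$)\textbf{.}
Put $\psi:=v-w\ge0$. By \eqref{eq:first},
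\begin{equation}\label{eq:out}
J[v]-J[w]=\int_\cC|D\psi|^2\,dX+\int_{\R^n\setminus\cC}(|D\psi|^2+q_0^2\chi_{\{\psi>0\}})\,dX-2q_0\int_\Gamma\psi\,d\cH^{n-1}.
\end{equation}
Define
$$
k:=\Big(q_0-\frac{3\psi}{|x|}\Big)_+,\qquad G:=\int_0^\psi\Big(q_0-\frac{3t}{|x|}\Big)_+dt=\frac{|x|}6(q_0^2-k^2).
$$
As a function of the two variables $(|x|,\psi)$, $G$ is $1$-homogeneous and $\partial_\psi G=k\ge0$. Hence $\partial_{|x|}G\le G/|x|$. Since $0\le N\cdot D|x|\le1$ and $\ddiv N\le2/|x|$, it follows that outside $\cC$
$$
2\ddiv(GN)\le2k|D\psi|+\frac{6G}{|x|}=2k|D\psi|+q_0^2-k^2\le|D\psi|^2+q_0^2.
$$
The left-hand side vanishes a.e.\ in $\{\psi=0\}$. The field $GN$ is bounded and compactly supported, so the set $\{x=0\}$ does not contribute to the divergence theorem. Therefore
$$
\int_{\R^n\setminus\cC}(|D\psi|^2+q_0^2\chi_{\{\psi>0\}})\,dX\ge2\int_\Gamma G\,d\cH^{n-1}\ge\int_\Gamma\Big(2q_0\psi-\frac{3\psi^2}{|x|}\Big)d\cH^{n-1}.
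$$
Inserting this in \eqref{eq:out} and using \eqref{eq:trace}, we get $J[v]\ge J[w]$.

\medskip
\textbf{Step 3} (the case $v\le w$)\textbf{.}
Put $\psi:=w-v$, so that $0\le\psi\le w$ and $\psi=0$ on $\Gamma$. Let
$$
Z:=\cC\cap\{v=0\},\qquad T:=\int_{\cC\setminus Z}|D\psi|^2\,dX,\qquad I:=\int_Z\frac w{|x|}\,dX.
$$
Almost everywhere in $Z$ we have $\psi=w$ and $D\psi=Dw$. By \eqref{eq:first} and \eqref{eq:deficit},
$$
J[v]-J[w]=T-\int_Z(q_0^2-|Dw|^2)\,dX\ge T-5I.
$$
In $Z$ we also have $|\partial_r\psi|^2=w^2/|X|^2\le w/|x|$. So \eqref{eq:hardy} gives $\int_\cC\psi^2/|x|^2\le\lambda^2(T+I)$. The right-hand side of \eqref{eq:div} now vanishes, and $\omega\cdot D_x\psi\ge1$ in $Z$. Hence
$$
I\le\int_{\cC\setminus Z}\frac{\psi|D\psi|}{|x|}\,dX\le\lambda(T+I)^{1/2}T^{1/2}\le\frac19(T+I).
$$
Thus $I\le T/8$, and $J[v]\ge J[w]$.
\end{proof}

\section{A singularity on the free boundary}\label{sec:example}

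\begin{proof}[Proof of Theorem \ref{thm:example}]
First let $n=2\cdot10^5$. Take $K$ and $\phi$ from Proposition \ref{prop:map}, and $w$ and $q_0$ from \eqref{eq:w}. Given $q>0$, put
$$
w_q:=\frac q{q_0}\,w,\qquad u:=\phi+w_q\,e_m.
$$
By Proposition \ref{prop:cone} and scaling, $w_q$ minimizes the scalar Alt--Caffarelli energy with constant $q$. Wherever $w_q>0$, the map $\phi$ takes values in the face $F_{e_m}$, whose outer normal is $e_m$, and the last component of $\phi$ is constant. Therefore $u$ takes values in $\overline M$, and
\begin{equation}\label{eq:u}
\Pi\circ u=\phi,\qquad\rho\circ u=w_q,\qquad|Du|^2=|D\phi|^2+|Dw_q|^2\quad\text{a.e.}
\end{equation}

Let $\Omega$ be a bounded domain and let $v$ be a competitor for $u$ in $\Omega$, extended by $u$ outside. Then $\Pi\circ v$ is a competitor for $\phi$, and $\rho\circ v$ is a competitor for $w_q$. By \eqref{eq:split}, the minimality of $\phi$ and $w_q$, and \eqref{eq:u},
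\begin{align*}
\cE_q[v]&\ge\int_\Omega|D(\Pi\circ v)|^2\,dX+\int_\Omega\big(|D(\rho\circ v)|^2+q^2\chi_{\{\rho\circ v>0\}}\big)\,dX\\
&\ge\int_\Omega|D\phi|^2\,dX+\int_\Omega\big(|Dw_q|^2+q^2\chi_{\{w_q>0\}}\big)\,dX=\cE_q[u].
\end{align*}
So $u$ is a minimizing constraint map.

By \eqref{eq:u}, $u^{-1}(M)$ is the open cone $\cC$, whose boundary contains the origin. Since $w_q$ is continuous, while $\phi$ is $0$-homogeneous and not constant in $\cC$, we have $0\in\Sigma(u)$. For the same reason, $|Du|\ge|D\phi|$ is unbounded in $B_1\cap\cC$.

For $n>2\cdot10^5$, we let $u$ be independent of the additional variables. It remains minimizing by Fubini's theorem, and the other properties are unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H.~W. Alt and L.~A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. \textbf{325} (1981), 105--144.

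\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{dFG} D.~G. de Figueiredo and J.-P. Gossez, \emph{Strict monotonicity of eigenvalues and unique continuation}, Comm. Partial Differential Equations \textbf{17} (1992), 339--346.

\bibitem{DSJ} D. De Silva and D. Jerison, \emph{A singular energy minimizing free boundary}, J. Reine Angew. Math. \textbf{635} (2009), 1--21.

\bibitem{D} F. Duzaar, \emph{Variational inequalities and harmonic mappings}, J. Reine Angew. Math. \textbf{374} (1987), 39--60.

\bibitem{DF} F. Duzaar and M. Fuchs, \emph{Optimal regularity theorems for variational problems with obstacles}, Manuscripta Math. \textbf{56} (1986), 209--234.

\bibitem{Fan} H. Fan, \emph{Existence of the self-similar solutions in the heat flow of harmonic maps}, Sci. China Ser. A \textbf{42} (1999), 113--132.

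\bibitem{FGKS1} A. Figalli, A. Guerra, S. Kim and H. Shahgholian, \emph{Constraint maps with free boundaries: the Bernoulli case}, J. Eur. Math. Soc., DOI 10.4171/JEMS/1683; arXiv preprint, November 2023.

\bibitem{FGKS2} A. Figalli, A. Guerra, S. Kim and H. Shahgholian, \emph{Constraint maps: singularities vs free boundaries}, arXiv:2407.21128.

\bibitem{FKS} A. Figalli, S. Kim and H. Shahgholian, \emph{Constraint maps with free boundaries: the obstacle case}, Arch. Ration. Mech. Anal. \textbf{248} (2024).

\bibitem{FTW} B. Firester, R. Tsiamis and Y. Wang, \emph{Area-minimizing capillary cones}, arXiv:2601.18794.

\bibitem{HKL} R. Hardt, D. Kinderlehrer and F.-H. Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 297--322.

\bibitem{Hong} G. Hong, \emph{The singular homogeneous solutions to one phase free boundary problem}, Proc. Amer. Math. Soc. \textbf{143} (2015), 4009--4015.

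\bibitem{JK} W. J\"ager and H. Kaul, \emph{Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems}, J. Reine Angew. Math. \textbf{343} (1983), 146--161.

\bibitem{Liu} Y. Liu, \emph{The sharp $C^{1,1}$ target threshold for minimizing constraint maps}, arXiv:2609.08952.

\bibitem{L} S. Luckhaus, \emph{Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold}, Indiana Univ. Math. J. \textbf{37} (1988), 349--367.

\bibitem{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Sa} J.~H. Sampson, \emph{Some properties and applications of harmonic mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 211--228.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

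\bibitem{SU} R. Schoen and K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. \textbf{17} (1982), 307--335.

\bibitem{Simon} L. Simon, \emph{Theorems on regularity and singularity of energy minimizing maps}, Lectures in Mathematics ETH Z\"urich, Birkh\"auser, 1996.

\bibitem{Z} R. Ziganshina, \emph{Partial regularity for minimizing constraint maps for the Alt--Phillips energy}, arXiv:2603.29810.

\end{thebibliography}

\end{document}
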